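\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Gr}{G}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\Fpt}{\mathrm F_{\mathrm{pt}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}

\begin{document}

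\title{On Lagrangian spheres in rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which rational homogeneous spaces of Picard rank one contain a
Lagrangian sphere. They are the quadrics, the isotropic Grassmannians
$\IG(2,2n)$ and the variety $F_4/P_4$. The proof combines an obstruction in
mod $2$ cohomology with a constraint on the way relations deform, to first
order, in big quantum cohomology. We also settle the question for complete
flag varieties and for products of two projective spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a smooth projective variety acquires an ordinary double point, its
vanishing cycle is a Lagrangian sphere. Obstructions to Lagrangian spheres
are therefore also obstructions to degenerations, a point of view developed
in Biran's survey \cite{Bi}. Rational homogeneous spaces are among the most
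basic examples for which one can ask whether such spheres exist.

\begin{problem}\label{problem}
Let $G$ be a simple algebraic group and $P\subset G$ a parabolic subgroup.
Decide whether $G/P$ contains a Lagrangian sphere.
\end{problem}

Suppose that $P=P_k$ is maximal, with Bourbaki's numbering of simple roots.
All K\"ahler forms on $G/P$ are then symplectomorphic up to scale. Spheres
are known to exist in the following cases, where they arise from Lefschetz
pencils.
\begin{description}
\item[Types $B_n$, $D_n$, $G_2$] The quadrics $Q^d$.
\item[Type $C_n$] $C_n/P_2=\IG(2,2n)$, a hyperplane section of $\Gr(2,2n)$.
\item[Type $F_4$] $F_4/P_4$, a hyperplane section of $E_6/P_1$.
\end{description}

The known obstructions come mostly from Floer homology. Seidel \cite{Se00}
showed that $\bP^d$ has no simply connected closed Lagrangian submanifold.
Biran and Cieliebak \cite{BC} and Biran \cite{Bi} treated various products.
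For instance, a Lagrangian sphere in the monotone $\bP^a\times\bP^b$ with
$a+b\ge3$ forces $a+1$ and $b+1$ to be coprime. In even dimension, Kawamoto
\cite{Kaw} restricted the isolated hypersurface singularities that occur in
degenerations of Fano manifolds with semisimple quantum cohomology.

Let $d$ be the dimension and $r$ the index of a Fano manifold. If $2r$
divides $d+1$, the Floer homology of a sphere can vanish, and then it
carries no information. This divisibility holds for $\Gr(3,8)$, for every
$\OG(2,N)$, and for the adjoint varieties of all exceptional groups. To our
knowledge, Problem \ref{problem} has been open even for Grassmannians.

\subsection{Statements of results}

Our main theorem says that the list above is complete.

\begin{theorem}\label{thm:main}
A rational homogeneous space of Picard rank one contains a Lagrangian sphere
if and only if it is a quadric, an isotropic Grassmannian $\IG(2,2n)$, or
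$F_4/P_4$.
\end{theorem}

Here $\bP^1$ counts as a quadric. In odd dimension the varieties in the
theorem are, apart from $\bP^1$, exactly the coadjoint varieties of the
non-simply laced groups. Existence is recalled in Lemma \ref{lem:exist}.
Non-existence is Proposition \ref{prop:even} in even dimension, and
Propositions \ref{prop:classical} and \ref{prop:exceptional} in odd
dimension.

Applying the theorem to a vanishing cycle gives the following.

\begin{corollary}
Let $f$ be a projective morphism from a smooth variety to a smooth connected
curve, and suppose that $f$ has a nondegenerate critical point. If a smooth
fibre of $f$ is a rational homogeneous space of Picard rank one, then it is
a quadric, $\IG(2,2n)$ or $F_4/P_4$.
\end{corollary}

The proof of Theorem \ref{thm:main} uses two obstructions. The first is
topological. It applies to totally real spheres, and hence to Lagrangian
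spheres for any symplectic form. We write $\kappa$ for the Coxeter number of
$G$, and $W$ for its Weyl group.

\begin{theorem}\label{thm:top}
Let $G$ be simple, let $P$ be any proper parabolic subgroup, and put
$d=\dim G/P$. Suppose that $G/P$ contains a sphere $S^d$ which is totally
real for some almost complex structure.
\begin{enumerate}
\item If $d$ is even, then $d\le\kappa$.
\item If $d=2m-1$, then $m\le\kappa$. If moreover $m>\kappa/2$, then $m$ is
a degree of $W$ or a power of $2$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:top}. The use of the Wu class there is in
the spirit of Browder \cite{Br}. For totally real embeddings in $\C^d$, see
Audin \cite{Au}.

The second obstruction is symplectic. We write $\deg x=k$ for
$x\in H^{2k}(X)$, and $\langle\cdots\rangle_1$ for genus zero
Gromov--Witten invariants of degree one.

\begin{theorem}\label{thm:gw}
Let $X=G/P$ have Picard rank one and dimension $2m-1\ge3$, and suppose that
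$X$ contains a Lagrangian sphere. Let $x_i,y_i,z$ be integral classes of
positive degree, with $\deg x_i+\deg y_i=k$ for all $i$ and $k\ne m$. Then
for every integer $N\ge0$,
\[
 \sum_i x_iy_i\in N H^{2k}(X,\Z)
 \quad\Longrightarrow\quad
 \sum_i\langle\pt,x_i,y_i,z\rangle_1\in N\Z .
\]
\end{theorem}

This is proved in Section \ref{sec:discs}. The sum on the right is the
coefficient of $qt_z\cdot1$ in $\sum x_i\star y_i$, where $t_z$ is the
coordinate of big quantum cohomology in the direction $z$. So, in the
presence of a sphere, a relation of degree other than $m$ cannot acquire
such a linear term. The theorem is an integral version, in lowest degree, of
the open WDVV equations of Solomon and Tukachinsky \cite{ST}. We evaluate
the sums on the variety of lines through a point, following Perrin and
Smirnov \cite{PS}, who computed these linear terms for coadjoint varieties.

\subsection{Higher Picard rank}

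In higher Picard rank we solve Problem \ref{problem} only in part. We can
decide it for complete flag varieties, and otherwise we reduce it to two
series and finitely many further cases. In the next two statements the
symplectic form is arbitrary.

\begin{corollary}\label{cor:flags}
Let $G$ be simple.
\begin{enumerate}
\item The variety $G/B$ has a symplectic form admitting a Lagrangian sphere
if and only if $G$ is of type $A_1$ or $A_2$.
\item Apart from the series $\Fl(1,2;n)$ and $\Fl(1,n-1;n)$, only finitely
many $G/P$ of Picard rank at least two have such a form.
\end{enumerate}
\end{corollary}

The same method covers the coprime case left open by the result of
\cite{Bi} quoted above.

\begin{corollary}\label{cor:products}
For $a,b\ge1$, the manifold $\bP^a\times\bP^b$ has a symplectic form
admitting a Lagrangian sphere if and only if $a=b=1$ or $|a-b|=1$.
\end{corollary}

Both corollaries are proved in Section \ref{subsec:applications}.

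\subsection{Structure of the paper}

Section \ref{sec:prelim} collects facts on the cohomology of $G/P$ and on
lines, and recalls the known spheres. Sections \ref{sec:top} and
\ref{sec:discs} establish the two obstructions. Section \ref{sec:even}
treats even dimension. Sections \ref{sec:classical} and
\ref{sec:exceptional} treat odd dimension, in classical and exceptional
types respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}

A \emph{sphere} in a manifold of complex dimension $d$ means an embedded
copy of the standard $S^d$. A sphere $L$ is \emph{totally real} if
$TX|_L=TL\oplus JTL$. Lagrangian spheres are totally real for every
compatible $J$. A cohomology class is \emph{decomposable} if it is a sum of
products of classes of positive degree.

When $X$ has Picard rank one, $h$ denotes the ample generator of its Picard
group, $\ell$ the class of a line, and $r=c_1(X)\cdot\ell$ the index.

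\subsection{Presentations modulo 2}

\begin{lemma}\label{lem:degrees}
In a minimal graded presentation of $H^*(G/P,\F_2)$, the generators have
degree at most $\kappa/2$ and the relations have degree at most $\kappa$.
Any relation degree greater than $\kappa/2$ is a degree of $W$.
\end{lemma}

\begin{proof}
We use two known results. By Kac \cite{Ka}, the subalgebra of
$H^*(G/B,\F_2)$ generated by $H^2$ is a complete intersection, the whole
algebra is free over it, and the quotient by the ideal generated by $H^2$ is
a tensor product of truncated polynomial algebras. By Avramov \cite{Av}, the
target of a flat local homomorphism of noetherian rings is a complete
intersection if and only if the source and the closed fibre are.

It follows that $H^*(G/B,\F_2)$ is a complete intersection. By
Leray--Hirsch it is free over $H^*(G/P,\F_2)$, so the latter is a complete
intersection too. Let $a_1\le\dots\le a_s$ and $b_1\le\dots\le b_s$ be the
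degrees of its generators and relations. Its Poincar\'e polynomial is
\[
 p(t)=\prod_{i=1}^s\frac{1-t^{b_i}}{1-t^{a_i}} .
\]
This divides the Poincar\'e polynomial $\prod_j(1-t^{d_j})/(1-t)$ of $G/B$,
where the $d_j\le\kappa$ are the degrees of $W$.

If $b_i>a_s$, a primitive $b_i$-th root of unity is a zero of $p$. Hence
$b_i$ divides some $d_j$. The algebra is finite dimensional, so some
relation contains a pure power of the last generator. By minimality the
exponent is at least $2$, so $b_s\ge2a_s$. Thus $2a_s\le b_s\le\kappa$.
Finally, if $b_i>\kappa/2$, then $b_i>a_s$, and $b_i$ can divide $d_j$ only
by being equal to it.
\end{proof}

Since $H^*(G/P,\Z)$ is torsion free, $H^*(G/P,\Q)$ is also generated in
degrees at most $\kappa/2$.

\subsection{Lines through a point}\label{subsec:lines}

Let $X=G/P$ have Picard rank one, and let $\Fpt$ be the variety of lines
through the base point. For $x\in H^{2k}(X,\Z)$, let
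$\bar x\in H^{2k-2}(\Fpt,\Z)$ be obtained by pulling $x$ back to the
universal line and integrating along the fibres. In particular $\bar h=1$.
By \cite[Corollary 3.3]{PS},
\begin{equation}\label{eq:lines}
 \langle\pt,x,y,z\rangle_1=\int_{\Fpt}\bar x\,\bar y\,\bar z .
\end{equation}

Suppose that the simple root $\alpha$ defining $P$ is long. All roots count
as long in simply laced types. Then $\Fpt$ is the flag variety of the Levi
subgroup of $P$ whose marked nodes are the neighbours of $\alpha$ \cite{LM}.

Let $v\in W_P$ be a minimal coset representative indexing a Schubert class
$\sigma^v$ of $\Fpt$. Then $vs_\alpha$ sends every simple root other than
$\alpha$ to a positive root, so it indexes a Schubert class of $X$. By
\cite[Lemma 3.4]{PS},
\begin{equation}\label{eq:bar}
 \overline{\sigma^{vs_\alpha}}=\sigma^v .
\end{equation}
In particular, the map $x\mapsto\bar x$ is onto $H^*(\Fpt,\Z)$.

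\subsection{The known spheres}

\begin{lemma}\label{lem:exist}
The quadrics, $\IG(2,2n)$, $F_4/P_4$ and $\Fl(1,n-1;n)$ contain Lagrangian
spheres.
\end{lemma}

\begin{proof}
These varieties are the general hyperplane sections of a quadric,
$\Gr(2,2n)$, $E_6/P_1$ and $\bP^{n-1}\times\bP^{n-1}$ respectively (see
\cite[Lemma 4.1]{PS} for the second and third). The four dual varieties are
hypersurfaces, given by a quadratic form, the Pfaffian, the Cartan cubic and
the determinant. So a Lefschetz pencil has a nodal member, and its vanishing
cycle is a Lagrangian sphere \cite[Section 1]{Se03}.
\end{proof}

We also need the following example from \cite{ALP}:
\begin{equation}\label{eq:model}
 L_0=\{([\bar z],[1:z]) : z\in\C^m,\ |z|=1\}
 \subset X_0=\bP^{m-1}\times\bP^m .
\end{equation}
The two Fubini--Study forms pull back to $L_0$ as multiples of the same
form, with opposite signs. Hence $L_0$ is Lagrangian for a suitable product
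K\"ahler form.

\section{Totally real spheres}\label{sec:top}

In Sections \ref{subsec:wu} and \ref{subsec:relation}, $X$ is a closed
connected almost complex manifold of complex dimension $d=2m-1$, with
$m\ge3$. We assume that $H^*(X,\Z)$ is torsion free and concentrated in even
degrees.

\subsection{The Wu class}\label{subsec:wu}

Let $L\subset X$ be a totally real sphere. Using $J$, identify a closed
tubular neighbourhood $U$ of $L$ with the unit disc bundle of $TS^d$. Put
$C=X/U$, which is homotopy equivalent to $X$ with a $2m$-cell attached along
$L$. There is an exact sequence
\[
 0\to\Z u\to H^*(C,\Z)\to H^*(X,\Z)\to0,
\]
where $u\in H^{2m}(C,\Z)$ is the coboundary of a generator $a$ of
$H^d(U,\Z)$.

The standard trivialization of $TS^d\oplus\R$ induces a complex
trivialization of $TX\oplus\C$ over $U$. So $TX\oplus\C$ descends to a
complex vector bundle $\tau$ on $C$.

The total Wu class of a vector bundle is $v=Sq^{-1}(w)$, where $w$ is the
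total Stiefel--Whitney class. It is multiplicative. For a complex line
bundle with first Chern class $x$ it equals
\begin{equation}\label{eq:wu}
 1+t,\qquad\text{where}\quad t=\sum_{j\ge0}x^{2^j},\quad t+t^2=x .
\end{equation}

\begin{lemma}\label{lem:wu}
We have $v_{2m}(\tau)=u$ in $H^{2m}(C,\F_2)$.
\end{lemma}

\begin{proof}
All cohomology in this proof has coefficients in $\F_2$. The class $v_{2m}$
of a closed manifold of real dimension $4m-2$ vanishes. Hence
$v_{2m}(\tau)$ restricts to zero on $X$, and $v_{2m}(\tau)=\varepsilon u$
for some $\varepsilon\in\F_2$. Define $U_0,C_0,u_0,\tau_0,\varepsilon_0$ in
the same way for the pair \eqref{eq:model}. We show that
$\varepsilon=\varepsilon_0=1$.

\smallskip\noindent\emph{Comparison with the model.}
Let $X^\circ$ and $X_0^\circ$ be the complements of the interiors of $U$ and
$U_0$. Identify $U$ and $U_0$ with the disc bundle of $TS^d$, and form the
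closed manifold $Z=X^\circ\cup_{\partial U}X_0^\circ$. Collapsing
$\partial U$ gives a map $Z\to C\vee C_0$.

The two real stable trivializations of $TU$ used above agree up to homotopy.
The clutching map of $TZ$ along $\partial U$ differs from the identity only
by the reflection in the normal line. Adding a trivial line, glued by $-1$,
turns this reflection into a rotation of a trivial plane. Hence $TZ$ is
stably the pullback of $\tau\vee\tau_0$.

Both $u$ and $u_0$ pull back to the Mayer--Vietoris coboundary $\hat u$ of
$a|_{\partial U}$. Therefore
\[
 0=v_{2m}(Z)=(\varepsilon+\varepsilon_0)\,\hat u .
\]
The class $a|_{\partial U}$ is nonzero, because $S^d$ has a nowhere
vanishing vector field. Moreover $H^d(X^\circ)=H_d(X,L)=0$, and likewise
$H^d(X_0^\circ)=0$. So $\hat u\ne0$, and $\varepsilon=\varepsilon_0$.

\smallskip\noindent\emph{The model.}
The line bundles $\mathcal O(1,0)$ and $\mathcal O(0,1)$ extend to $C_0$.
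Call the extensions $\xi$ and $\eta$, and their first Chern classes $x$ and
$y$. The projection $L_0\to\bP^{m-1}$ is a Hopf map, so $x^m=u_0$.

The bundles $\tau_0$ and $\xi^{\oplus m}\oplus\eta^{\oplus(m+1)}$ are stably
isomorphic on $X_0$. Their difference thus comes from
$\widetilde K(S^{2m})$, where $c_m$ is divisible by $(m-1)!$. This number is
even, so the two bundles have the same Wu class.

Now $v_{2m}(\tau_0)$ is a polynomial in $x$ and $y$ which vanishes on $X_0$.
The monomials $x^iy^{m-i}$ with $i<m$ are linearly independent on $X_0$.
Hence $\varepsilon_0$ is the coefficient of $x^m$ in $(1+t)^m$. Since
$x=t(1+t)$ and $dx=dt$, we obtain
\[
 \varepsilon_0=\operatorname{Res}\frac{(1+t)^m\,dx}{x^{m+1}}
 =\operatorname{Res}\frac{dt}{t^{m+1}(1+t)}=1. \qedhere
\]
\end{proof}

\subsection{A relation in degree $m$}\label{subsec:relation}

\begin{proposition}\label{prop:relation}
Suppose that $H^*(X,\F_2)$ has a graded presentation with no relation of
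degree $m$. If $m$ is a power of $2$, suppose also that the generators have
degree less than $m/2$. Then $X$ contains no totally real sphere.
\end{proposition}

\begin{proof}
Assume that there is such a sphere, and put $R=\Z_{(2)}$.

\smallskip\noindent\emph{Step 1: a linear form.}
Lift the generators to $H^*(C,R)$. This gives a homomorphism
$A\to H^*(C,R)$ from a graded polynomial ring over $R$. The composite
$A\to H^*(X,R)$ is onto. Call its kernel $I$.

As $H^*(X,R)$ is free, $I/2I$ is the ideal of relations modulo $2$. By
Nakayama's lemma, the part of $I$ of degree $m$ lies in the ideal generated
by elements of $I$ of smaller degree. These elements map to zero in
$H^*(C,R)$.

Therefore the image of $A$ in $H^{2m}(C,R)$ is a complement to $Ru$. It
contains all decomposable classes. We obtain a linear form
\[
 \lambda\colon H^{2m}(C,R)\to R
\]
with $\lambda(u)=1$ which vanishes on decomposable classes.

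\smallskip\noindent\emph{Step 2: the Chern class.}
Consider a multiplicative class with characteristic series $f(x)$. Modulo
decomposables, its component of degree $m$ is $\pm c_m$ times the
coefficient of $x^m$ in $xf'/f$. For the series \eqref{eq:wu} we have
$xf'/f=t$.

So $v_{2m}(\tau)$ is decomposable unless $m$ is a power of $2$, in which
case it is $c_m(\tau)$ plus a decomposable class. By Lemma \ref{lem:wu}, $m$
must be a power of $2$ and $\lambda(c_m(\tau))$ must be odd.

\smallskip\noindent\emph{Step 3: $K$-theory.}
For $\beta\in\widetilde K(C)\otimes R$, put
$e(\beta)=\lambda(\ch_m\beta)\in\Q$. The form $e$ vanishes on products. By
Newton's formula, for integral $\beta$ we have
\begin{equation}\label{eq:newton}
 \lambda(c_m(\beta))=\pm(m-1)!\,e(\beta).
\end{equation}

Filter $K$-theory by the lowest degree occurring in the Chern character.
Since $H^*(C,\Z)$ is torsion free and even, the leading term identifies the
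associated graded ring with $H^*(C,\Z)$ \cite{AH}.

We claim that $e(\beta)\in R$ if $\beta$ has filtration $j\ge m/2$. This is
clear for $j>m$, and we argue by descending induction. By the assumption on
the generators, $H^{2j}(C,R)$ is spanned by decomposable classes, together
with $u$ if $j=m$. So we can raise the filtration of $\beta$ by subtracting
products and a multiple of the Bott class of the cell. On products $e$ is
$0$, and on the Bott class it is $1$. This proves the claim.

Let $\beta=\tau-\operatorname{rk}\tau$, and let $\gamma^i$ be the gamma
operations. The class $\gamma^i\beta$ has filtration at least $i$. As $e$
kills products, $e(\gamma^i\beta)$ is the coefficient of $s^i$ in
$e(\log\gamma_s\beta)$. For a line bundle $\xi$ with first Chern class $x$,
\[
 \ch\log\gamma_s(\xi-1)=\log\bigl(1+s(e^x-1)\bigr).
\]
The splitting principle therefore gives
\[
 e(\gamma^i\beta)=(-1)^{i-1}(i-1)!\,S(m,i)\,e(\beta),
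\]
where $S(m,i)$ is the Stirling number of the second kind.

Take $i=m/2$, a power of $2$ which is at least $2$. Modulo $2$ we have
\[
 \sum_nS(n,i)s^n=\frac{s^i}{\prod_{j=1}^i(1-js)}\equiv\frac{s^i}{1-s^{i/2}} ,
\]
so $S(m,i)$ is odd. The claim now gives $(i-1)!\,e(\beta)\in R$. By
\eqref{eq:newton}, $\lambda(c_m(\tau))$ is divisible by $(m-1)!/(i-1)!$,
which is even. This contradicts Step 2.
\end{proof}

\subsection{Applications}\label{subsec:applications}

In even dimension the following elementary observation suffices.

\begin{lemma}\label{lem:even}
Let $L$ be a totally real sphere in a closed almost complex manifold $X$ of
complex dimension $2m$. Then $[L]^2=\pm2$, and $[L]$ is orthogonal to all
decomposable classes. In particular, $H^*(X,\Q)$ is not generated in degrees
less than $m$.
\end{lemma}

\begin{proof}
The normal bundle of $L$ is isomorphic to $TL$, so
$[L]^2=\pm\chi(S^{2m})$. Every decomposable class restricts to zero on a
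sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Part (1) follows from Lemmas \ref{lem:even} and \ref{lem:degrees}.

Part (2) is trivial for $m\le2$, so let $m\ge3$. If $m>\kappa$, then by
Lemma \ref{lem:degrees} the generators modulo $2$ have degree less than
$m/2$ and the relations have degree less than $m$. This contradicts
Proposition \ref{prop:relation}.

If $m$ is not a power of $2$, the same proposition shows that $m$ is a
relation degree. If also $m>\kappa/2$, then $m$ is a degree of $W$ by Lemma
\ref{lem:degrees}.
\end{proof}

We record the dimensions that will be used repeatedly:
\begin{equation}\label{eq:dims}
\begin{aligned}
 \dim\IG(k,2n)&=2k(n-k)+k(k+1)/2,\\
 \dim\OG(k,N)&=k(N-2k)+k(k-1)/2 .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:flags}]
(1) Existence follows from Lemma \ref{lem:exist}. The ring $H^*(G/B,\Q)$ is
generated in degree one, and $d\neq2$. So Lemma \ref{lem:even} excludes even
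$d$.

We have $d=\kappa\cdot\operatorname{rk}(G)/2$, so for odd $d$ Theorem
\ref{thm:top} leaves only $A_1$, $A_2$, $B_3$ and $C_3$. In the last two
cases $m=5$ and the degrees of $W$ are $2,4,6$. Theorem \ref{thm:top}(2)
excludes them.

(2) It suffices to consider classical groups of large rank. In type
$A_{n-1}$, the inequality $d\le2n-1$ forces the blocks of the Levi subgroup
to have sizes $1,1,n-2$. This gives the two series.

In the other types, \eqref{eq:dims} shows that $d\le2\kappa-1$ forces the
marked nodes to be $1$ and $2$. Then $d=4n-4$ in types $B_n$ and $C_n$, and
$d=4n-6$ in type $D_n$. These numbers are even and exceed $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:products}]
The antidiagonal in $\bP^1\times\bP^1$ and the sphere \eqref{eq:model} give
existence. The cohomology of $\bP^a\times\bP^b$ has generators of degree one
and relations of degrees $a+1$ and $b+1$.

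If $a+b$ is even, Lemma \ref{lem:even} gives $a+b=2$. If $a+b=3$, there is
nothing to prove. If $a+b=2m-1\ge5$, Proposition \ref{prop:relation} gives
$m\in\{a+1,b+1\}$, that is, $|a-b|=1$.
\end{proof}

\section{Discs and lines}\label{sec:discs}

In this section $X=G/P$ has Picard rank one and dimension $d=2m-1\ge3$, and
$L\subset X$ is a Lagrangian sphere. We show that the space of lines through
a point is a codimension two submanifold of a closed manifold of discs.

\subsection{Discs of minimal area}

We have $H_2(X,L)=H_2(X)=\Z\ell$. So $\ell$ has the smallest positive area
in this group, and its Maslov index is $2r$.

Fix $p\in L$ and a generic compatible almost complex structure $J$. Let
$\cD$ be the moduli space of stable genus zero $J$-holomorphic discs in the
class $\ell$, with boundary on $L$ and one boundary marked point mapping to
$p$. It is compact. By minimality, each of its elements has exactly one
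nonconstant component. Stability then leaves two possibilities:
\begin{enumerate}
\item a disc with smooth domain;
\item a sphere through $p$, attached at an interior node to a constant disc
which carries the marked point.
\end{enumerate}

The nonconstant component is simple, again by minimality; for discs this is
Lazzarini's theorem \cite{La}. Hence, for generic $J$, both types of curves
are regular with the constraint at $p$, and they have no automorphisms.

The curves of type (2) form the closed oriented manifold $\cK$ of spheres in
the class $\ell$ with one marked point mapping to $p$. It has dimension
$2r-4$ and computes degree one invariants with a point insertion
\cite[Chapters 3 and 7]{MS}. Explicitly, if $\bar x$ is defined on $\cK$ as
in Section \ref{subsec:lines}, then
\begin{equation}\label{eq:K}
 \langle\pt,x,y,z\rangle_1=\int_{\cK}\bar x\,\bar y\,\bar z .
\end{equation}

We use the standard gluing and orientation theorems for regular stable discs
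\cite[Chapters 7 and 8]{FOOO}. Bubbling of a sphere from a constant disc is
also treated in \cite{We,ST}. In our situation these theorems say the
following.
\begin{itemize}
\item The space $\cD$ is a closed topological manifold of dimension $2r-2$,
oriented by the spin structure of $L$. It has no boundary, because no
boundary nodes occur.
\item Near a point of $\cK$, it has charts $(f,t)$, where $f\in\cK$ and
$t\in\C$ is the gluing parameter. Up to a universal sign, its orientation is
the product of those of $\cK$ and $\C$.
\item Choose a coordinate $\zeta$ on the sphere which vanishes at the node.
For $t\ne0$, the disc $(f,t)$ has domain $\{|\zeta|\ge|t|\}\subset\bP^1$ and
marked point $\zeta=t$. It converges uniformly to $f$ as $t\to0$.
\end{itemize}

\begin{lemma}\label{lem:delta}
There is an additive map $\delta\colon H^*(X,L;\Z)\to H^{*-2}(\cD,\Z)$ with
the following properties.
\begin{enumerate}
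\item If $\tilde x$ maps to $x\in H^*(X,\Z)$, then
$\delta(\tilde x)|_{\cK}=\bar x$.
\item For classes $\tilde x,\tilde y$ of even cohomological degree,
$\delta(\tilde x\tilde y)=\pm[\cK]\,\delta(\tilde x)\,\delta(\tilde y)$,
with a fixed sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a family $\pi\colon E\to\cD$ of closed discs as follows. Over a curve
of type (1), the fibre is its domain. Over a curve of type (2), the fibre is
the real oriented blow-up of the sphere at the node. In a gluing chart, the
fibre over $(f,t)$ is $\{|\zeta|\ge|t|\}$, written in polar coordinates.
Hence $E$ is a locally trivial oriented disc bundle. Evaluation gives a
continuous map
\[
 \ev\colon(E,\partial E)\to(X,L).
\]

The marked point is a section of the circle bundle $\partial E$ over
$\cD\setminus\cK$. In a gluing chart it is $t/|t|$. So the Euler class of
$E$ is $\pm[\cK]$.

Let $\Theta\in H^2(E,\partial E;\Z)$ be the Thom class, and define $\delta$
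by
\[
 \ev^*\tilde x=\pi^*\delta(\tilde x)\cup\Theta .
\]
Then $\delta$ is integration along the fibres, which gives (1). Part (2)
follows from $\Theta^2=\pm\pi^*[\cK]\cup\Theta$.
\end{proof}

\subsection{Deformations of relations}

\begin{proof}[Proof of Theorem \ref{thm:gw}]
Write $\sum x_iy_i=Nw$ with $w$ integral. The map
$H^{2j}(X,L;\Z)\to H^{2j}(X,\Z)$ is onto for all $j>0$, and it is injective
for $j\ne m$. Choose lifts $\tilde x_i,\tilde y_i,\tilde z,\tilde w$. Since
$k\ne m$, we have $\sum\tilde x_i\tilde y_i=N\tilde w$. By \eqref{eq:K} and
Lemma \ref{lem:delta},
\[
 \sum_i\langle\pt,x_i,y_i,z\rangle_1
 =\sum_i\int_{\cD}[\cK]\,\delta(\tilde x_i)\,\delta(\tilde y_i)\,\delta(\tilde z)
 =\pm N\int_{\cD}\delta(\tilde w)\,\delta(\tilde z).
\]
The last integral is an integer.
\end{proof}

For long roots, the theorem becomes a statement about two classical
cohomology rings.

\begin{corollary}\label{cor:long}
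In the setting of Theorem \ref{thm:gw}, suppose that $P$ is defined by a
long root. If $\sum x_iy_i$ is divisible by $N$ in $H^*(X,\Z)$, then
$\sum\bar x_i\bar y_i$ is divisible by $N$ in $H^*(\Fpt,\Z)$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:gw} with \eqref{eq:lines}, the surjectivity of
$z\mapsto\bar z$, and Poincar\'e duality on $\Fpt$.
\end{proof}

\begin{corollary}\label{cor:index}
If $X$ contains a Lagrangian sphere and $r=\kappa$, then $m=r$.
\end{corollary}

\begin{proof}
Take a minimal presentation of $H^*(X,\Q)$. By Borel's theorem its relations
have degree at most $\kappa=r=\deg q$.

Quantum products of Schubert classes on $G/P$ are nonzero and have
nonnegative coefficients \cite{FW}. So $h$ is not nilpotent in small quantum
cohomology, and some relation fails to hold there. That relation has degree
$r$.

By minimality, after clearing denominators, we can write it as
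$\sum x_iy_i=0$ with integral classes of positive degree. These classes have
degree less than $r$, so their expressions in the generators receive no
quantum corrections. Hence the failure of the relation means that
\[
 \sum_i\langle\pt,x_i,y_i\rangle_1\ne0 .
\]
If $r\ne m$, this contradicts Theorem \ref{thm:gw} with $N=0$ and $z=h$.
\end{proof}

\begin{remark}
For a coadjoint variety of type $C_n$ or $F_4$, Perrin and Smirnov
\cite[Theorem 1.5]{PS} exhibit a relation that acquires a nonzero linear
term in big quantum cohomology. Its degree is $2n-2$, respectively $8$. In
both cases this equals $m$, as Lemma \ref{lem:exist} and Theorem
\ref{thm:gw} lead one to expect. So the condition $k\ne m$ cannot be
dropped.
\end{remark}

\section{Even dimension}\label{sec:even}

\begin{proposition}\label{prop:even}
If $X=G/P$ has Picard rank one and even dimension $d$, and contains a
Lagrangian sphere, then $X$ is a quadric.
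\end{proposition}

\begin{proof}
By Theorem \ref{thm:top} we have $d\le\kappa$. We list the solutions.

In type $A$ they are the projective spaces and $\Gr(2,4)=Q^4$. In types $B$,
$C$ and $D$, the formulas \eqref{eq:dims} leave only quadrics and the
Lagrangian Grassmannian $\LG(3,6)$; note that
$B_3/P_3\cong D_4/P_3\cong D_4/P_4\cong Q^6$. In exceptional types there are
none, by Table \ref{table} below.

On a projective space no class has square $\pm2$, so Lemma \ref{lem:even}
excludes it.

On $\LG(3,6)$, the middle cohomology has the Schubert basis
$\sigma_3,\sigma_{2,1}$, with
\[
 \sigma_3^2=\sigma_{2,1}^2=0,\qquad \sigma_3\sigma_{2,1}=\pt,\qquad
 h\sigma_2=2\sigma_3+\sigma_{2,1}.
\]
An integral class orthogonal to $h\sigma_2$ is a multiple of
$2\sigma_3-\sigma_{2,1}$. Its square is divisible by $4$, so Lemma
\ref{lem:even} excludes this case too.
\end{proof}

\section{Classical types}\label{sec:classical}

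\begin{proposition}\label{prop:classical}
Let $X=G/P$ be of classical type, Picard rank one and dimension
$d=2m-1\ge3$. If $X$ contains a Lagrangian sphere, then it is a quadric or
$\IG(2,2n)$.
\end{proposition}

The proof occupies this section. We assume throughout that $X$ contains a
Lagrangian sphere.

\subsection{Grassmannians}

Let $X=\Gr(k,n)$, with tautological subbundle $\mathcal U$ and quotient
bundle $\mathcal Q$. Put $c_i=c_i(\mathcal U^\vee)$ and
$s_j=c_j(\mathcal Q)$. Then $\Fpt=\bP^{k-1}\times\bP^{n-k-1}$. If $\zeta$
and $\xi$ are the hyperplane classes of the two factors, \eqref{eq:bar}
gives
\begin{equation}\label{eq:grass}
 \bar c_i=\zeta^{i-1},\qquad \bar s_j=\xi^{j-1}\qquad(i,j\ge1).
\end{equation}

The identity $c(\mathcal U)c(\mathcal Q)=1$ gives the relation
$c_ks_{n-k}=0$ in degree $n$. On the other hand,
\[
 \bar c_k\bar s_{n-k}=\zeta^{k-1}\xi^{n-k-1}\ne0 .
\]
Corollary \ref{cor:long} with $N=0$ forces $m=n$. This excludes projective
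spaces, for which $n=2m$.

For $2\le k\le n-2$ there is also the relation
$c_{k-1}s_{n-k}-c_ks_{n-k-1}=0$ in degree $n-1\ne m$. The corresponding
class on $\Fpt$ is
\[
 \zeta^{k-2}\xi^{n-k-1}-\zeta^{k-1}\xi^{n-k-2}\ne0 .
\]
This contradicts Corollary \ref{cor:long}.

\subsection{Orthogonal Grassmannians}

Let $X=\OG(k,M)$ with $k\ge2$ and $M-2k\ge3$, and put
$n=\lfloor M/2\rfloor$. The defining root is long, and
$\Fpt=\bP^{k-1}\times Q^{M-2k-2}$. Lines in $X$ are lines in $\Gr(k,M)$. So
\eqref{eq:grass} remains true, with $\xi$ now the hyperplane class of the
quadric.

Recall that the $a$-th power of the hyperplane class of a quadric $Q^e$ is
divisible by $2$ exactly when $a>e/2$. The class $s_n$ is the pushforward
from $\bP(\mathcal U)$ of the $(n+k-1)$-st power of the hyperplane class,
which is pulled back from $Q^{M-2}$. Hence $s_n$ is divisible by $2$. Since
$n>k$, we obtain
\[
 \sum_{i=1}^k(-1)^{i-1}c_is_{n-i}=s_n\in2H^{2n}(X,\Z).
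\]

The corresponding class on $\Fpt$ is
\[
 \sum_{i=1}^k(-1)^{i-1}\zeta^{i-1}\xi^{n-i-1}.
\]
Its coefficient of $\zeta^{k-1}$ is $\pm\xi^{n-k-1}$. This is not divisible
by $2$, because $n-k-1\le(M-2k-2)/2$.

By \eqref{eq:dims} we have $d\ge M\ge2n$, so $m\ne n$. This contradicts
Corollary \ref{cor:long} with $N=2$.

\subsection{Spinor varieties}

Let $X=D_n/P_n\cong B_{n-1}/P_{n-1}$. For $n\le4$ this is a projective space
or a quadric, so let $n\ge5$. We have $r=\kappa=2n-2$ and $d=n(n-1)/2$.
Corollary \ref{cor:index} gives $n^2-9n+10=0$, which has no integer
solution.

\subsection{Symplectic Grassmannians}

Let $X=\IG(k,2n)$. For $k=1$ it is a projective space, and $k=2$ is allowed
by the statement.

If $k=n\ge3$, the defining root is long and $m>2$. By the Chevalley formula,
$h^2$ is divisible by $2$. But $\bar h\bar h=1$ is not, which contradicts
Corollary \ref{cor:long}.

Finally, let $3\le k<n$. For $k=3$ and $k=4$ the dimension is even by
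\eqref{eq:dims}. For $k\ge5$ we have $\kappa=2n$ and
\[
 d-(2\kappa-1)=(2k-4)(n-k)+\frac{k^2-7k+2}{2}>0,
\]
which contradicts Theorem \ref{thm:top}. This proves Proposition
\ref{prop:classical}.\qed

\section{Exceptional types}\label{sec:exceptional}

Table \ref{table} lists the dimensions of the varieties $G/P_k$. The odd
dimensions which are at most $2\kappa-1$ are printed in bold.

\begin{table}[h!]
\centering
\begin{tabular}{cccc}
\hline
Type & $\kappa$ & Degrees of $W$ & $\dim G/P_k$ for $k=1,2,\dots$\\
\hline
$G_2$ & 6 & 2, 6 & \textbf{5}, \textbf{5}\\
$F_4$ & 12 & 2, 6, 8, 12 & \textbf{15}, 20, 20, \textbf{15}\\
$E_6$ & 12 & 2, 5, 6, 8, 9, 12 & 16, \textbf{21}, 25, 29, 25, 16\\
$E_7$ & 18 & 2, 6, 8, 10, 12, 14, 18 & \textbf{33}, 42, 47, 53, 50, 42, \textbf{27}\\
$E_8$ & 30 & 2, 8, 12, 14, 18, 20, 24, 30 & 78, 92, 98, 106, 104, 97, 83, \textbf{57}\\
\hline
\end{tabular}
\smallskip
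\caption{Exceptional varieties of Picard rank one}\label{table}
\end{table}

\begin{proposition}\label{prop:exceptional}
Let $X=G/P$ be of exceptional type, Picard rank one and odd dimension. If
$X$ contains a Lagrangian sphere, then it is $Q^5$ or $F_4/P_4$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:top}, only the bold entries of Table \ref{table} can
occur. Two of them are $G_2/P_1=Q^5$ and $F_4/P_4$. We exclude the others.

\smallskip\noindent\emph{The varieties $E_6/P_2$, $E_7/P_1$ and $E_8/P_8$.}
Here $m=\kappa-1$ equals $11$, $17$ and $29$ respectively. None of these
numbers is a degree of $W$ or a power of $2$. This contradicts Theorem
\ref{thm:top}(2).

\smallskip\noindent\emph{The variety $E_7/P_7$.}
Here $r=\kappa=18$ and $m=14$. This contradicts Corollary \ref{cor:index}.

\smallskip\noindent\emph{The variety $F_4/P_1$.}
The defining root is long, and $m=8$. The Chevalley formula gives
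\[
 h^2=\sigma^{s_2s_1},\qquad h\cdot h^2=2\,\sigma^{s_3s_2s_1}.
\]
By \eqref{eq:bar}, the class $\bar h\cdot\overline{h^2}=\sigma^{s_2}$ is a
Schubert class of $\Fpt$, so it is not divisible by $2$. The relation has
degree $3\ne m$. This contradicts Corollary \ref{cor:long}.

\smallskip\noindent\emph{The variety $G_2/P_2$.}
The defining root is long, and $m=3$. The Chevalley formula gives
$h^2=3\,\sigma^{s_1s_2}$, whereas $\bar h\bar h=1$ is not divisible by $3$.
The relation has degree $2\ne m$. This contradicts Corollary \ref{cor:long}.
\end{proof}

Lemma \ref{lem:exist} and Propositions \ref{prop:even},
\ref{prop:classical} and \ref{prop:exceptional} together prove Theorem
\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AH} M.~Atiyah and F.~Hirzebruch, \emph{Vector bundles and
homogeneous spaces}, Proc. Sympos. Pure Math. 3 (1961), 7--38.

\bibitem{Au} M.~Audin, \emph{Fibr\'es normaux d'immersions en dimension
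double, points doubles d'immersions lagrangiennes et plongements totalement
r\'eels}, Comment. Math. Helv. 63 (1988), 593--623.

\bibitem{ALP} M.~Audin, F.~Lalonde and L.~Polterovich, \emph{Symplectic
rigidity: Lagrangian submanifolds}, in Holomorphic curves in symplectic
geometry, Progr. Math. 117, Birkh\"auser, 1994.

\bibitem{Av} L.~Avramov, \emph{Flat morphisms of complete intersections},
Soviet Math. Dokl. 16 (1975), 1413--1417.

\bibitem{Bi} P.~Biran, \emph{Geometry of symplectic intersections},
Proceedings of the ICM (Beijing, 2002), Vol.~II, 241--255.

\bibitem{BC} P.~Biran and K.~Cieliebak, \emph{Symplectic topology on
subcritical manifolds}, Comment. Math. Helv. 76 (2001), 712--753.

\bibitem{Br} W.~Browder, \emph{The Kervaire invariant of framed manifolds
and its generalization}, Ann. of Math. 90 (1969), 157--186.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian
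intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math.
46, 2009.

\bibitem{FW} W.~Fulton and C.~Woodward, \emph{On the quantum product of
Schubert classes}, J. Algebraic Geom. 13 (2004), 641--661.

\bibitem{Ka} V.~Kac, \emph{Torsion in cohomology of compact Lie groups and
Chow rings of reductive algebraic groups}, Invent. Math. 80 (1985), 69--79.

\bibitem{Kaw} Y.~Kawamoto, \emph{Isolated hypersurface singularities,
spectral invariants, and quantum cohomology}, arXiv preprint, 2023.

\bibitem{LM} J.~M.~Landsberg and L.~Manivel, \emph{On the projective
geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003),
65--100.

\bibitem{La} L.~Lazzarini, \emph{Relative frames on $J$-holomorphic curves},
J. Fixed Point Theory Appl. 9 (2011), 213--256.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and
symplectic topology}, 2nd ed., AMS Colloq. Publ. 52, 2012.

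\bibitem{PS} N.~Perrin and M.~Smirnov, \emph{On the big quantum cohomology
of coadjoint varieties}, arXiv preprint, December 2021.

\bibitem{Se00} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc.
Math. France 128 (2000), 103--149.

\bibitem{Se03} P.~Seidel, \emph{A long exact sequence for symplectic Floer
cohomology}, Topology 42 (2003), 1003--1063.

\bibitem{ST} J.~Solomon and S.~Tukachinsky, \emph{Relative quantum
cohomology}, J. Eur. Math. Soc. 26 (2024).

\bibitem{We} J.-Y.~Welschinger, \emph{Open Gromov--Witten invariants in
dimension six}, Math. Ann. 356 (2013), 1163--1182.

\end{thebibliography}

\end{document}
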